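\documentclass[runningheads,11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\LPF}{\mathsf{LPF}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{The Space Complexity of Linear Time Lempel-Ziv Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how much working space is needed to compute the LZ77
factorization of a read-only string of length $n$ over a polynomial
integer alphabet in linear time. Previous algorithms use
$\Omega(n\log n)$ bits. We give a deterministic linear time algorithm
that uses $\Oh(n\log^{(k)}n)$ bits for any constant $k$, where
$\log^{(k)}$ is the logarithm iterated $k$ times. We also show that every
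linear time algorithm that writes the phrases from left to right needs
$n\log^{(k)}n$ bits for some constant $k$. In particular, $\Oh(n)$ bits
are not enough. For randomized algorithms we obtain the exact tradeoff:
for every $k\le\log^*n$, the optimal expected time with
$\Oh(n\log^{(k)}n)$ bits is $\Theta(kn)$.
\end{abstract}

\section{Introduction}

The LZ77 factorization cuts a string greedily into phrases, each of which
is a new symbol or a copy of an earlier substring. File compressors,
compressed indexes and algorithms for finding repetitions are built on
it. On large inputs, the memory needed to compute the factorization
matters as much as the time. This paper asks how little memory a linear
time algorithm can use.

\paragraph{Related work.}
K\"arkk\"ainen, Kempa and Puglisi~\cite{kkp} achieved linear time with
$2n\log n+\Oh(\log n)$ bits of working space and asked whether the leading
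constant can be lowered to $1+\epsilon$. Goto and Bannai~\cite{gb} reached
$n\log n+\Oh(\sigma\log n)$ bits for an alphabet of size $\sigma$, and
Fischer, I and K\"oppl~\cite{fik} reached $(1+\epsilon)n\log n+\Oh(n)$ bits
for integer alphabets.

A second line of work uses $\Oh(n\log\sigma)$ bits. In this space, linear
time is possible both with randomization~\cite{bp,ks16} and without
it~\cite{ks16,mnn}. Kempa and Kociumaka~\cite{kk24} obtained
$\Oh(n\log\sigma/\sqrt{\log n})$ time, which is sublinear for small
alphabets. Ellert's algorithm~\cite{ellert}, recently implemented
in~\cite{en}, is sublinear on sufficiently compressible packed strings.
When $\sigma=n^{\Omega(1)}$, all of these space bounds are
$\Omega(n\log n)$ bits. Smaller space has so far cost superlinear time.
Kosolobov's algorithm~\cite{kos}, for example, uses $\epsilon n$ bits and
$\Oh(n(\log\sigma+\log\log n))$ time.

The classical lower bounds for read-only input~\cite{bc,beame} give a
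time-space product of $\Omega(n^2)$ for sorting and related problems. They
leave open the possibility of linear time with $\Oh(n)$ bits.

\paragraph{Our contribution.}
We prove the following bounds. The input is read-only, and the phrases are
written from left to right to a write-only stream.

\begin{theorem}\label{thm:upper}
Let $1\le k\le\log^*n$. The LZ77 factorization of a string of length $n$
over the alphabet $[0..n^{\Oh(1)}]$ can be computed using
$\Oh(n\log^{(k)}n)$ bits of working space
\begin{enumerate}
\item[(a)] by a deterministic algorithm in $\Oh(k^2n)$ worst case time, and
\item[(b)] by a Las Vegas algorithm in $\Oh(kn)$ expected time.
\end{enumerate}
If only the phrase lengths are required, or if the phrases may be reported
in any order, the deterministic time is $\Oh(kn)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $\epsilon>0$ and let $1\le k\le\log^*n$. Suppose that an algorithm
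uses $\Oh(n\log^{(k)}n)$ bits of working space and factorizes each string
of length $n$ over $[0..n^\epsilon)$ correctly with probability at least
$2/3$. Then its expected time on some input is $\Omega(kn)$.
\end{theorem}

The hidden constants do not depend on $k$. Since
$\log^{(k+1)}n=o(\log^{(k)}n)$ for fixed $k$, we get a characterization.

\begin{corollary}
For alphabets of size $n^{\Theta(1)}$, LZ77 factorization in linear time
and $S(n)$ bits of working space is possible if and only if there is a
constant $k$ such that $S(n)\ge n\log^{(k)}n$ for all large $n$. This
holds for both deterministic and randomized algorithms.
\end{corollary}

At the other end of the tradeoff, the optimal expected time with $\Oh(n)$
bits is $\Theta(n\log^*n)$.

Our algorithm treats previous occurrences in rounds, one for each order of
magnitude of their length. Reading the whole string in every round would
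be too slow, and there is no room to store global names for short
substrings. The main new ingredient is a deterministic filter
(Section~\ref{sec:filter}) that selects the parts of the string needed by
each round, so that the selected parts have total length $\Oh(n)$.
Sections~\ref{sec:sort} and~\ref{sec:anchors} prepare the tools,
Sections~\ref{sec:lengths} and~\ref{sec:sources} prove
Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves
Theorem~\ref{thm:lower}. The constants are large, and we make no claim
about practical speed.

\section{Preliminaries}

\paragraph{Model.}
We use a word RAM with $\Theta(\log n)$-bit words and assume that $n$ is
large. The working space is all memory other than the input and the output
stream. We write $\log x$ for $\max(1,\log_2x)$, and $\log^*n$ for the
least $k$ with $\log^{(k)}n=1$. Throughout, $b=\log^{(k)}n$.

\paragraph{Strings.}
The input is $\X[1..n]$. Outside $[1..n]$ we regard $\X$ as filled with a
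new symbol. The \emph{content} of an interval $[i..j)$ is the substring
$\X[i..j)$, and periods of an interval are those of its content. Every
string of length at most $t$ is considered to have period $t$. The length
of the longest common prefix of the suffixes at $i$ and $j$ is
$\lcp(i,j)$.

By the periodicity lemma~\cite{fw}, a string with a period at most $t$ has
the same shortest period as each of its substrings of length at least
$2t$. Hence, if two intervals have periods at most $t$ and share $2t$
positions, their union has a period at most $t$.

\paragraph{LZ77.}
An interval $[i..j)\subseteq[1..n]$ is \emph{repeated} if its content also
occurs at a position smaller than $i$, called a \emph{source}. Let
$\LPF[i]$ be the length of the longest repeated interval starting at $i$.
The phrase starting at $i$ has length $\max(1,\LPF[i])$. If $\LPF[i]>0$,
the phrase is \emph{normal} and is reported as a source and a length.
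Otherwise it is \emph{special} and is reported as a symbol.

Subintervals of repeated intervals are repeated. Thus
$\LPF[i+1]\ge\LPF[i]-1$, and a phrase starting in a repeated interval
reaches at least to its end. Consequently,
\begin{equation}\label{eq:two}
\text{a repeated interval meets at most two phrases.}
\end{equation}

\paragraph{Parameters.}
Let $\tau_{\max}$ be the least power of two that is at least $\log^6n$.
Put $L=256\tau_{\max}$ and $\F[i]=\min(\LPF[i],L)$. Let $D$ be the least
power of two that is at least $L\log n$. The letter $\tau$ always denotes
a power of two with $\tau\le\tau_{\max}$. Given $\tau$, we divide $[1..n]$
into \emph{blocks} of length $\tau$, the last possibly shorter.

Let $d_0=1$ and $d_k=D$. For $0<r<k$, let $d_r$ be the least power of two
that is at least $(\log^{(k-r)}n)^2$. Then $d_r$ divides $d_{r+1}$ and
$\log d_{r+1}=\Oh(\log^{(k-r)}n)$, so
\begin{equation}\label{eq:levels}
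\sum_{r=0}^{k-1}\frac{\log d_{r+1}}{d_r}
=\Oh\Big(b+\sum_{j=1}^{k-1}\frac1{\log^{(j)}n}\Big)=\Oh(b).
\end{equation}

\paragraph{In-Core Computation.}
Data of $\Oh(n/\log n)$ words can be processed \emph{in core}, by ordinary
algorithms that use linear time and a linear number of words. In this way
we can radix sort integers or strings of polylogarithmic length. After
renaming the symbols of a string, we can also build a constant time $\lcp$
structure~\cite{ksb} and compute the $\LPF$ array with sources~\cite{ci}.

Radix sorting in base $\lceil\sqrt n\rceil$, and some tables below, add
$\sqrt n\polylog n$ to the time and space. Such costs arise only
$\polylog n$ times. We call them \emph{negligible} and omit them from our
bounds.

\section{Sorting Substrings in Small Space}\label{sec:sort}

A \emph{gap list} stores a set of $\Oh(\log n)$-bit integers in increasing
order, as the Elias $\gamma$-codes of their differences. For $N$ integers
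from a range of size $U$ it takes $\Oh(N\log(U/N)+\log n)$ bits. Tuples
are stored as integers in lexicographic order, and a nonempty interval as
the pair (length, start). Several lists can be combined into one by adding
the number of the list as a first component. Unless stated otherwise, all
large sets in this paper are gap lists.

\begin{lemma}\label{lem:buffer}
A gap list of $\Oh(nb)$ bits can be built from $N$ elements arriving in
any order, discarding duplicates, in $\Oh(N)$ time and $\Oh(nb)$ bits. In
the same space we can answer, in some order, a stream of queries each
asking for all tuples with a given first component. The time is linear in
the total number of queries, answers and list elements.
\end{lemma}
\begin{proof}
Collect elements or queries in a buffer with room for $nb/\log n$ of them.
When it is full, or the stream ends, sort it and merge it with the list. A
table of negligible size lets us skip, copy or search the codes within
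$\frac14\log n$ bits in constant time. Longer codes are handled singly.
Thus a merge takes constant time per buffered item, answer and word of the
list. A full buffer pays for the words of the list. In the last merge they
are paid for by the list elements.\qed
\end{proof}

\begin{lemma}\label{lem:size}
Let $1\le d\le D$. A set of $\Oh(n/d)$ intervals, of length $\Oh(L)$ each
and $\Oh(n)$ in total, takes $\Oh((n/d)\log d)$ bits.
\end{lemma}
\begin{proof}
For all $y\ge1$ we have $z\log(n/z)=\Oh(z\log y+n/y)$. Apply this to the
$z_\lambda$ intervals of length $\lambda$, with $y=d\lambda^2$. The terms
$n/y$ sum to $\Oh(n/d)$. The other terms sum to $\Oh((n/d)\log d)$,
because $\log\lambda\le\log d+\lambda/d$.\qed
\end{proof}

The next lemma combines sorting by splitters, as in blockwise suffix
sorting~\cite{kar}, with a layering in the spirit of Pagh and
Pagter~\cite{pp}.

\begin{lemma}\label{lem:sort}
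Consider a set of intervals of length $\Oh(L)$ each and of total length
$M=\Oh(n)$. They can be enumerated in lexicographic order of their
contents, or of their reversed contents, with ties broken by position, in
$\Oh(kM)$ time and $\Oh(nb)$ bits.
\end{lemma}
\begin{proof}
Divide the set into $\Oh(D)$ groups of at most $n/D$ intervals. A group
has total length $\Oh(n/\log n)$. Sort each group in core and sample every
$\lceil n/D^2\rceil$th element. Sort the $\Oh(D^2)$ samples and take $D-1$
evenly spaced ones as splitters (all of them, if there are fewer). This
defines $D$ buckets, some possibly empty, with $\Oh(D)$ samples each. A
bucket with $s$ samples from a group has at most
$(s+1)\lceil n/D^2\rceil$ elements of that group. Hence every bucket has
$\Oh(n/D)$ elements.

Write the sorting key of an interval (content, terminator, position) in
base $\lceil\sqrt n\rceil$. Build the trie of the splitters' keys, with a
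table at each node that maps the next digit to a child or a bucket. It has
negligible size and finds the bucket of an interval in time linear in its
length.

Now traverse depth first the tree whose nodes at depth $r$ are the $d_r$
aligned ranges of $D/d_r$ buckets. At an internal node, distribute its
intervals to the lists of its children by Lemma~\ref{lem:buffer}. At a
leaf, sort in core. Each depth costs $\Oh(M)$ time. By
Lemma~\ref{lem:size}, the lists of the children of a node at depth $r$
take $\Oh((n/d_r)\log d_{r+1})$ bits together. We keep them only for nodes
on the current path, so the space is $\Oh(nb)$ by~\eqref{eq:levels}.\qed
\end{proof}

\section{Anchors}\label{sec:anchors}

A set $C\subseteq[1..n]$ is an \emph{$(r,t)$-anchor set} if
\begin{enumerate}
\item[(A1)] $\X[x-r..x+r]=\X[y-r..y+r]$ implies that $x\in C$ if and only
if $y\in C$, and
\item[(A2)] every subinterval of $[1..n]$ that avoids $C$ has a period at
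most $t$.
\end{enumerate}
This is a weak form of synchronizing and partitioning
sets~\cite{kk19,bgp}. We need to build such sets many times, so each
construction must avoid reading the whole string. Each set must also be
sparse in a prescribed region.

\begin{lemma}\label{lem:anchors}
There is a constant $c_0$ such that the following holds after
preprocessing in $\Oh(n)$ time and $\Oh(n)$ bits. Given $\tau$ and a set
$\BB$ of blocks, we can compute a $(54\tau,2\tau)$-anchor set with
$\Oh(n/\tau)$ elements, at most $c_0|\BB|$ of which lie in blocks of
$\BB$. This takes $\Oh(n\log\tau/\sqrt\tau)$ time and $\Oh(n)$ bits.
\end{lemma}

The construction uses deterministic coin tossing~\cite{cv} and
recompression~\cite{jez}, a combination due to Kosolobov and
Sivukhin~\cite{ks24}, with slowly growing thresholds as in~\cite{krrw}.

\begin{proof}
\emph{Local comparisons.} We first arrange that $\min(\lcp(x,y),3\tau)$
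can be found in $\Oh(\sqrt\tau)$ time whenever $|x-y|\le\tau$. Let
$v=\lceil\sqrt\tau\rceil$. A difference cover~\cite{bk} is a set of
$\Oh(\sqrt v)$ residues modulo $v$ such that for all $x,y$ there is an
$e\in[0..v)$, computable in constant time, with both $x+e$ and $y+e$ in
the cover. Consider the segments of length $5\tau$ that start at multiples
of $\tau$. Within each segment, give $\Oh(\log\tau)$-bit names to the
substrings of length $v$ at cover positions, so that equal names mean
equal substrings. A query stays within one segment. It compares fewer than
$v$ symbols, then $\Oh(\tau/v)$ names, and then at most $v$ symbols.

There are $\Oh(n/\tau^{1/4})$ names. To compute them for all $\tau$ at
once, process $\X$ in overlapping pieces of length $\Oh(n/\log n)$. Build
an $\lcp$ structure for the piece in core, and merge sort the chosen
substrings of each segment. The time and the number of bits are
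$\Oh(n+\sum_\tau n\log\tau/\tau^{1/4})=\Oh(n)$.

\smallskip\noindent
\emph{One thinning step.} Let $C$ be an $(r,2\tau)$-anchor set and let
$1\le t\le\tau$ be an integer. Write $a^+$ for the successor of $a$ in
$C$, and $K(a)$ for $\X[a-t..a+t]$ viewed as a bit string. Call $a\in C$
\emph{inner} if it has both a predecessor and a successor within distance
$t$. An inner $a$ is a \emph{tie} if $K(a)=K(a^+)$. Every other inner $a$
gets a \emph{label}, consisting of the index of the first bit where $K(a)$
and $K(a^+)$ differ and the value of that bit in $K(a)$. If $a$ and $a^+$
both have labels, the labels are different. For a set $\Lambda$ of labels
chosen below, delete simultaneously
\begin{itemize}
\item every tie, and
\item every $a$ with a label in $\Lambda$ such that $a^+$ has a label
outside $\Lambda$.
\end{itemize}

The fate of $a$ depends only on $C\cap[a-t..a+2t]$ and $\X[a-t..a+3t]$.
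Thus (A1) holds with radius $r+3t$. For (A2), let $a_1,\dots,a_s$ be a
maximal sequence of consecutive deleted elements. They are inner, so the
new gap lies strictly between $a_1-t$ and $a_s+t$. If $s=1$, it is shorter
than $2t$. Otherwise $a_1,\dots,a_{s-1}$ are ties, because the successor
of an element deleted by the second rule survives. Each interval
$[a_j-t..a_{j+1}+t]$ then has a period at most $t$, and consecutive ones
share $2t+1$ positions. Hence their union has a period at most $t$.

Let $N$ be the number of elements of $C$ in blocks of $\BB$. A block
contains $\Oh(\tau/t)$ elements that are not inner. So there are at least
$N-\Oh(|\BB|\tau/t)$ pairs $(a,a^+)$ of inner elements in a common block
of $\BB$. A tie belongs to at most two such pairs. View the pairs without
a tie as arcs of a loopless multigraph on the labels. A random $\Lambda$
has a quarter of the arcs leaving it on average. There are only
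$\polylog n$ labels, so after counting the arcs we find an equally good
$\Lambda$ by conditional expectations in negligible time. The step then
reduces $N$ to at most $\frac34N+\Oh(|\BB|\tau/t)$. It takes
$\Oh(|C|\sqrt\tau+|\BB|)$ time.

\smallskip\noindent
\emph{Thinning.} Apply the step with $t=\lfloor t_j\rfloor$ for
$j=0,\dots,J$, where $t_j=\tau(5/6)^{J-j}$ and $1\le t_0<6/5$. Initially
$N\le|\BB|\tau$. Since $\frac34\cdot\frac65<1$, induction gives
$N\le c_0|\BB|\tau/t_j$ after step $j$, for an absolute constant $c_0$.
After these $\Oh(\log\tau)$ steps we have $N\le c_0|\BB|$, and the radius
has grown by at most $3\sum_jt_j\le18\tau$.

In the preprocessing, put $A_1=[1..n]$ and obtain $A_\tau$ by thinning
$A_{\tau/2}$ with respect to all blocks of length $\tau$. Then $A_\tau$ is
a $(36\tau,2\tau)$-anchor set of size $\Oh(n/\tau)$. All these sets
together take $\Oh(n)$ time and bits. To answer a request, thin a copy of
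$A_\tau$ with respect to $\BB$.\qed
\end{proof}

\section{Filtering}\label{sec:filter}

We compute $\F$ in rounds $\tau=\tau_{\max},\tau_{\max}/2,\dots,1$. In
round $\tau$, let $\ell=128\tau$. All positions are \emph{open} in the
first round. In a later round, $i$ is open if $\LPF[i]<2\ell$. A bit
vector marking the open positions is available at the start of the round.

For $\tau\ge2$, the task of the round is to find the \emph{targets}, the
open positions $i$ with $\F[i]\ge\ell$, together with their values
$\F[i]$. The \emph{partner} of a target $i$ is the position $s<i$ of the
leftmost occurrence of $\X[i..i+\F[i])$. It is open, since
$\LPF[s]<\F[i]\le2\ell$. For a target and its partner we use the intervals
\[
J_i=[i+55\tau..i+60\tau),\qquad J_s=[s+55\tau..s+60\tau).
\]
Corresponding positions of $J_i$ and $J_s$ have equal contexts of radius
$55\tau$.

The \emph{zone} of the block starting at $x$ is $[x..x+3\ell)\cap[1..n]$.
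A zone consists of at most $384$ blocks, and a block lies in at most $384$
zones. The zone of the block of $i$ contains $[i..i+\F[i])$, and the zone
of the block of $s$ contains $[s..s+\F[i])$.

\begin{lemma}\label{lem:filter}
In each round $\tau\ge2$ we can compute a set $\LL_\tau$ of blocks that
covers all targets and their partners, such that
$\sum_\tau\tau|\LL_\tau|=\Oh(n)$. Over all rounds this takes $\Oh(kn)$
time and $\Oh(nb)$ bits.
\end{lemma}

The algorithm is shown in Fig.~\ref{fig:filter}. It compares short probes
of doubling length $m$ and discards blocks whose probes are unique. A
successful comparison is paid for by a nearby phrase of length at least
$m/2$. To avoid charging that phrase in many rounds, we remember the
successful probes in a set $W_m$ and move later probes away from them.
These sets are initially empty and persist between rounds. The constant
$\beta$ is fixed in the proof, and $\eta=1/(42\beta)$.

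\begin{figure}[t]
\noindent\textbf{Algorithm \texttt{Filter}$(\tau)$}\\
Make every block with an open position \emph{live}. For
$m=1,2,4,\dots,\tau$ perform the following \emph{stage}.
\begin{enumerate}
\item Compute anchors $C$ by Lemma~\ref{lem:anchors}, where $\BB$ consists
of the blocks in or adjacent to zones of live blocks. Call $a\in C$
\emph{crowded} if $|C\cap[a-\tau..a+\tau]|>\beta$. Let $C'$ be the set of
uncrowded anchors in zones of live blocks.
\item Choose $\theta\in[0..\tau)$ to minimize the number of
\emph{conflicts}, that is, pairs $(a,y)\in C'\times W_m$ with
$|a+\theta-y|+1\le\eta\sqrt{m\tau}$.
\item Sort the \emph{probes} $[a+\theta..a+\theta+m)\subseteq[1..n]$,
$a\in C'$, by Lemma~\ref{lem:sort}. An anchor is \emph{matched} if its
probe has the same content as another probe. A probe with the same content
as an earlier probe is a \emph{witness}. Add the starts of the witnesses
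to $W_m$.
\item Keep a live block live if and only if its zone contains a crowded
anchor, a matched anchor, or $5\tau$ consecutive positions outside $C$.
\end{enumerate}
Return the set $\LL_\tau$ of live blocks.
\caption{Selecting the blocks needed in round $\tau$.}
\label{fig:filter}
\end{figure}

\begin{proof}
\emph{Correctness.} The blocks of a target $i$ and its partner $s$ are
initially live. Suppose that they are live at the start of a stage. If
$J_i$ has no anchor, neither has $J_s$. Otherwise take corresponding
anchors in $J_i$ and $J_s$. Being crowded is determined by the context of
radius $55\tau$. So either both anchors are crowded, or both belong to
$C'$ and have equal probes. In every case both blocks stay live.

\smallskip\noindent
\emph{Cost of a stage.} Let $n_{\tau,m}$ be the number of live blocks at
the start of stage $m$, and put $n_{\tau,2\tau}=|\LL_\tau|$. Since
$|C'|=\Oh(n_{\tau,m})$, sorting takes $\Oh(kmn_{\tau,m})$ time.

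Round $\tau'$ adds $\Oh(n/\tau')$ elements to $W_m$, so
$|W_m|=\Oh(n/\tau)$ during round $\tau$. Only the sets with $m\le\tau$ are
still needed, and they take $\Oh((n/\tau)\log^2\tau)=\Oh(n)$ bits. Any
$\tau$ consecutive positions contain at most $\beta$ elements of $C'$.
Hence, over all choices of $\theta$, each $y\in W_m$ conflicts with at
most $3\beta$ anchors. For each anchor this happens on a range of at most
$2\eta\sqrt{m\tau}$ values of $\theta$. Adding up these ranges in a
difference array finds the best $\theta$ in $\Oh(n/\tau)$ time. By
averaging, it has at most
\begin{equation}\label{eq:conflicts}
6\beta\eta\sqrt{m/\tau}\;|W_m|
\end{equation}
conflicts.

Apart from sorting, a stage thus takes $\Oh(n\log\tau/\sqrt\tau)$ time.
This is $\Oh(n)$ over all stages and rounds. Finding the initial live
blocks takes $\Oh(n/\tau+n/\log n)$ time in each of the $\Oh(\log\log n)$
rounds. Both the time bound and the bound on the sets $\LL_\tau$ will
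therefore follow from
\begin{equation}\label{eq:goal}
\sum_\tau\sum_{m\le2\tau}m\,n_{\tau,m}=\Oh(n).
\end{equation}

\smallskip\noindent
\emph{Surviving blocks.} The blocks of $\BB$ contain $\Oh(n_{\tau,m})$
anchors. If a block has a crowded anchor, it and its neighbors have more
than $\beta$ anchors together. So $\Oh(n_{\tau,m}/\beta)$ live blocks have
a crowded anchor in their zone. Fix $\beta$ so that this is at most
$n_{\tau,m}/4$.

Let $w_{\tau,m}$ be the number of witnesses in the stage. At most
$2w_{\tau,m}$ anchors are matched. Let $g_\tau$ be the number of blocks
that contain an open position and whose zone contains an interval of
length $5\tau$ with a period at most $2\tau$. By (A2),
\[
n_{\tau,2m}\le n_{\tau,m}/4+\Oh(w_{\tau,m}+g_\tau).
\]
Multiplying by $2m$ and summing over $m\le\tau$ gives
\begin{equation}\label{eq:round}
\sum_{m\le2\tau}m\,n_{\tau,m}
=\Oh\Big(n/\tau+\tau g_\tau+\sum_{m\le\tau}m\,w_{\tau,m}\Big).
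\end{equation}
In the first round the right side is $\Oh(n)$, because $g_\tau$ and
$w_{\tau,m}$ are $\Oh(n/\tau)$. In a later round, the open positions of a
phrase are among its last $2\ell$ positions. Therefore
\begin{equation}\label{eq:near}
\text{only $\Oh(1)$ blocks with open positions lie within distance
$4\ell$ of any one phrase.}
\end{equation}
An interval of length $5\tau$ with a period at most $2\tau$ ends with a
repeated interval of length $3\tau$. By~\eqref{eq:two} it meets a phrase
of length at least $\tau$. So by~\eqref{eq:near}, each phrase of length
$p$ accounts for $\Oh(1)$ of the $g_\tau$ blocks in each later round with
$\tau\le p$. It follows that $\sum_\tau\tau g_\tau=\Oh(n)$.

\smallskip\noindent
\emph{Counting witnesses.} Let $w_m=\sum_\tau w_{\tau,m}$. Call a witness
\emph{bad} if its anchor was in a conflict in its stage, and \emph{good}
otherwise. Summing~\eqref{eq:conflicts} over $\tau=m,2m,4m,\dots$ and
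using $|W_m|\le w_m$ shows that at most $21\beta\eta w_m=w_m/2$ witnesses
of length $m$ are bad. It thus suffices to bound the total length of the
good witnesses. For the first round it is $\Oh(n)$.

A witness of length $m$ is a repeated interval. By~\eqref{eq:two} we can
assign it to a phrase of length $p\ge m/2$ that it meets. Fix this phrase
and $m$. By~\eqref{eq:near} and the sparsity of $C'$, the phrase receives
$\Oh(1)$ witnesses of length $m$ in each round after the first. Any two
such witnesses have starts $x,y$ with $|x-y|+1\le p+m\le3p$. Hence, once
the phrase has received one, it can receive a good one in a subsequent
round only if $\eta\sqrt{m\tau}<3p$. Such a round satisfies
\[
m\le\tau<9p^2/(\eta^2m),
\]
and there are $\Oh(\log(2p/m))$ of them. After the first round, the good
witnesses assigned to the phrase therefore have total length
$\Oh(\sum_{m\le2p}m\log(2p/m))=\Oh(p)$, where $m$ ranges over powers of
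two. Summing over the phrases gives $\sum_m mw_m=\Oh(n)$.
With~\eqref{eq:round}, this proves~\eqref{eq:goal}.\qed
\end{proof}

\section{Computing the Phrase Lengths}\label{sec:lengths}

We can now afford $\Oh(k\tau)$ time per block of $\LL_\tau$. The zones of
these blocks may still be too large to process in core, so we divide the
work into batches.

\paragraph{Cuts.}
For $\tau\ge2$ we form a set $R$ of $\Oh(|\LL_\tau|)$ positions, called
\emph{cuts}. Apply Lemma~\ref{lem:anchors} to the blocks in the zones of
$\LL_\tau$, and put all anchors in these zones into $R$.

Next, for each such zone $Z$, examine every interval made of four
consecutive full blocks of $Z$. If its shortest period $q$ is at most
$2\tau$, extend it to a maximal interval $[u..v)\subseteq Z$ with period
$q$. Add to $R$ the positions $u$ and $v$, and the starts of the first two
occurrences in $[u..v)$ of the lexicographically least rotation of
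$\X[u..u+q)$. Shortest periods and least rotations are computable in
linear time, so this takes $\Oh(\tau)$ time per zone. Periodic regions are
aligned in a similar way in~\cite{ckpr}.

For $\tau=1$ we let $R=[1..n]$ and let $\LL_1$ contain all blocks.

\begin{lemma}\label{lem:cuts}
Let $\tau\ge2$, let $i$ be a target with partner $s$, and let
$V=\X[i..i+\F[i])$. At least one of the following holds.
\begin{enumerate}
\item[(i)] Both $i+x$ and $s+x$ are cuts, for some $x\in[0..|V|]$.
\item[(ii)] The zone of the block of $i$ contains a cut and an occurrence
of $V$ that starts before $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $J_i$ contains an anchor, (A1) gives (i). Otherwise $J_i$ and $J_s$
have the same shortest period $q\le2\tau$. Each contains four consecutive
full blocks, whose shortest period is also $q$. So we have generated
intervals $[u..v)\supseteq J_i$ and $[u'..v')\supseteq J_s$ in the two
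zones.

If $q$ is not a period of $V$, the period breaks inside $V$ to the left or
to the right of $J_i$. Then $u-i=u'-s$ or $v-i=v'-s$ is an offset as
in~(i). Suppose that $q$ is a period of $V$. If $i-q\ge u$, then (ii)
holds. Otherwise $i<u+q$. We also have $s<u'+q$, because $s$ is the
leftmost occurrence of $V$. The least rotation occurs in $V$ at an offset
$x<q$, and its occurrences in $[u..v)$ and in $[u'..v')$ are exactly $q$
apart. Since $i+x<u+2q$ and $s+x<u'+2q$, both are cuts.\qed
\end{proof}

\begin{lemma}\label{lem:batches}
In $\Oh(k\tau|R|)$ time and $\Oh(nb)$ bits we can enumerate $\Oh(D)$
subsets of $R$, called batches, that cover $R$. They have size $\Oh(n/D)$
each and $\Oh(|R|)+\polylog n$ in total. If $c'<c$ are cuts and
$\X[c'-x..c'+y)=\X[c-x..c+y)$ with $x,y\in[0..3\ell]$, then some batch
contains both $c$ and a cut $c''<c$ with
$\X[c''-x..c''+y)=\X[c-x..c+y)$.
\end{lemma}
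\begin{proof}
The \emph{right string} of a cut $c$ is $\X[c..c+3\ell)$, and its
\emph{left string} is the reverse of $\X[c-3\ell..c)$. Sort $R$ by right
strings and divide the sorted sequence into groups of $\lceil n/D\rceil$
cuts. Put the right string of the first cut of every group into a trie. Do
the same for left strings, with a second trie.

The \emph{type} of a cut is the pair consisting of the longest prefixes of
its two strings that are present in the respective tries. There are
$\polylog n$ types. With tries stored as in Lemma~\ref{lem:sort}, a type
is computed in $\Oh(\tau)$ time. Scan $R$ to find the leftmost cut of each
type, its \emph{representative}. Then repeat both sorts, and output each
group together with all representatives as a batch.

If $c'$ and $c$ share a group in either order, take $c''=c'$. Otherwise,
in each order, the first cut of the later of their two groups lies weakly
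between them. Thus the common prefix of length $y$ of their right strings
is in the right trie, and the common prefix of length $x$ of their left
strings is in the left trie. The representative $c''\le c'$ of the type of
$c'$ shares both prefixes, and it belongs to every batch.\qed
\end{proof}

\paragraph{Processing the Batches.}
For a batch, let $U$ be the union of the intervals
$[c-3\ell..c+3\ell)\cap[1..n]$ over its cuts. Then
$|U|=\Oh(\tau n/D)=\Oh(n/\log n)$. Concatenate the contents of the maximal
intervals of $U$ from left to right, with distinct new separators, and
compute the $\LPF$ array of this string, with sources, in core. Let
$f_U(i)$ be the value obtained for position $i\in U$, capped at $2\ell$,
and let $f_U(i)=0$ outside $U$. Then $f_U(i)\le\F[i]$ and
$f_U(i+1)\ge f_U(i)-1$.

On the blocks of $\LL_\tau$ we maintain the pointwise maximum $f$ of the
functions $f_U$ of the current round. Within a block, $i+f(i)$ is
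nondecreasing and confined to a fixed range of $\Oh(\tau)$ values. Its
differences in unary fit in a slot of $\Oh(\tau)$ bits, which can be
updated in $\Oh(\tau)$ time. So a batch takes $\Oh(\tau)$ time per cut,
and all slots take $\Oh(n)$ bits.

At the end of the round, $f(i)=\F[i]$ for every target $i$. In case (i) of
Lemma~\ref{lem:cuts} this follows from Lemma~\ref{lem:batches}. In case
(ii), any batch with a cut in the zone has the whole zone in $U$. Every
other open position has $f(i)\le\F[i]<\ell$. Hence we can identify the
targets and mark them as no longer open. In the last round, $\tau=1$,
every position is a cut. Lemma~\ref{lem:batches} with $x=0$ then gives
$f(i)=\F[i]$ for all remaining open positions.

Whenever $\F[i]$ has been determined, we set bit $2i+\F[i]$ of a bit
vector, as in~\cite{sad}. These indices increase strictly with $i$. Once
all are set, a constant time select structure~\cite{clark} gives access to
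$\F$. By Lemma~\ref{lem:filter}, we have computed $\F$ in $\Oh(kn)$ time
and $\Oh(nb)$ bits.

\paragraph{Long Phrases.}
A phrase is \emph{long} if its length is at least $L$, and \emph{short}
otherwise. As in~\cite{kos,ellert}, we find long phrases with a sparse
index, queried only at phrase starts.

\begin{lemma}\label{lem:long}
After preprocessing in $\Oh(n)$ time and $\Oh(n)$ bits, we can find
$\LPF[i]$ and a source in $\Oh(L)$ time, for any $i$ with $\F[i]=L$.
\end{lemma}
\begin{proof}
Kosolobov and Sivukhin~\cite{ks24} show that for a read-only string over
$[0..n^{\Oh(1)}]$ and any $s$ with $\Omega(\log^2n)\le s\le n$, a structure
answering $\lcp$ queries in $\Oh(n/s)$ time can be built deterministically
in $\Oh(n\log_sn)$ time and $\Oh(s)$ words. Build it for $\X$ and for its
reverse with $s=n/\log n$.

Let $t=\lceil\log^3n\rceil$. Sort the multiples $j\le n$ of $t$ by
$\X[j..n]$, and also by the reverse of $\X[1..j)$. This takes
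$\Oh((n/t)\log^2n)$ time. The two ranks of $j$ define a point of weight
$j$. A range tree of $\Oh((n/t)\log n)$ words, built within the same time,
finds the minimum weight in a rectangle in $\Oh(\log^2n)$ time.

For $\lambda\ge t$, every occurrence of $\X[i..i+\lambda)$ contains a
multiple of $t$ at some offset $e<t$. For a fixed $e$, these occurrences
correspond to the points in a rectangle, which binary search finds in
$\Oh(\log^2n)$ time. Trying all $e$ gives the leftmost occurrence in
$\Oh(t\log^2n)$ time. A binary search on $\lambda\ge L$ completes the
query in $\Oh(t\log^3n)=\Oh(L)$ time.\qed
\end{proof}

There are at most $n/L$ long phrases. One greedy pass over $\F$ therefore
finds all phrase lengths in $\Oh(n)$ further time. We mark the phrase
starts in a bit vector and store the sources of the long phrases
explicitly.

\section{Reporting the Sources in Order}\label{sec:sources}

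It remains to find sources for the short normal phrases. Run the rounds of
Section~\ref{sec:lengths} a second time. For each such phrase, starting at
$i$, wait for the first batch with $f_U(i)=\F[i]$. That batch provides a
source, and one bit per position records that it has been found. This
proves the last sentence of Theorem~\ref{thm:upper}.

For output in order, we cannot afford to store which source belongs to
which phrase. We store only the \emph{set} of source intervals. Their
total length is at most $n$, so this takes $\Oh(n)$ bits by
Lemma~\ref{lem:size}. Sort the set by Lemma~\ref{lem:sort} and keep the
leftmost interval of each content. Call the result $Q$. For every short
normal phrase, $Q$ has exactly one interval with the same content, and it
starts before the phrase. We take it as the source.

Consider the tree whose nodes at depth $r\le k$ are the ranges
$(jn/d_r,(j+1)n/d_r]$ for $0\le j<d_r$. The phrases of a node are the
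short normal phrases that start in its range. Their total length is at
most $n/d_r+L+1\le2n/d_r$. We traverse the tree depth first from left to
right, with the following invariant:
\begin{quote}
On entering a node $v$ at depth $r$, we have a list $Q_v\subseteq Q$ of
total length at most $3n/d_r$ that contains the sources of all phrases of
$v$.
\end{quote}
At the root we use $Q$. At a leaf we match the phrases with $Q_v$ by
sorting in core. We then output them in order, together with the special
and long phrases in the range. The leaves take $\Oh(n)$ time in total.

At an internal node we must build the lists of its children. By
Lemma~\ref{lem:size} and~\eqref{eq:levels}, the lists kept at any time
take $\Oh(nb)$ bits. There are two ways to build them.

\paragraph{Deterministic Splitting.}
Sort $Q_v$ together with the phrases of $v$ by Lemma~\ref{lem:sort}. Each
class of equal contents begins with its only member of $Q_v$, and all
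later members are phrases. For each of these phrases, insert the first
member into the list of the child that the phrase belongs to. Every child
receives exactly the sources it needs. Each depth costs $\Oh(kn)$ time,
which proves Theorem~\ref{thm:upper}(a).

\paragraph{Randomized Splitting.}
Choose a universal hash function $h$ on strings of length less than
$L$~\cite{cw}, with a range of size $\Oh(nd_{r+1})$ and collision
probability at most $1/(12nd_{r+1})$. It has a description of
$\polylog n$ bits and is evaluated in time linear in the length of the
string. Build the gap list of all pairs $(h(P),j)$ such that $P$ is the
content of a phrase of the $j$th child. These are $\Oh(n/d_r)$ integers
from a range of size $\Oh(nd_{r+1}^2)$, so they take
$\Oh((n/d_r)\log d_{r+1})$ bits. Using the queries of
Lemma~\ref{lem:buffer}, send each $I\in Q_v$ to every child $j$ for which
$(h(\X[I]),j)$ is present.

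Every child receives the sources it needs, whose total length is at most
$2n/d_{r+1}$. Any other interval it receives is due to a collision. The
expected total length of such intervals, over all children, is at most
\[
\frac{3n}{d_r}\cdot\frac{2n}{d_r}\cdot\frac1{12nd_{r+1}}
\le\frac{n}{2d_{r+1}}.
\]
By Markov's inequality, all children satisfy the invariant with
probability at least $1/2$. As soon as a child exceeds its limit, we
restart the node with a new hash function. An attempt takes $\Oh(n/d_r)$
time, so each depth costs $\Oh(n)$ expected time. The space bound and the
correctness of the output do not depend on the random choices. This proves
Theorem~\ref{thm:upper}(b).

\section{Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. We show that a typical symbol of a
random input has to be read $\Omega(k)$ times, at moments closer and
closer to the moment when its position is reported. The proof is an
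encoding argument over nested time windows, in the style of P\u{a}tra\c{s}cu
and Demaine~\cite{pd}. Li, Liang, Yu and Zhou~\cite{llyz} proved a
tradeoff of the same shape for dynamic succinct dictionaries.

\paragraph{The Input.}
Let $c=\lceil2/\epsilon\rceil$ and let $m$ be the largest power of two with
$4cm\le n$. For $j\in[1..m]$, write $j-1$ with $c$ digits in base
$\lceil m^{1/c}\rceil$, concatenate two copies, and tag each of the $2c$
digits with its index. Call this string $\langle j\rangle$. Any $c$
consecutive symbols of it determine $j$. Choose $\Y[1..m]$ uniformly from
$[1..m]^m$ and let
\[
\X=\langle\Y[1]\rangle\cdots\langle\Y[m]\rangle\,
\langle1\rangle\langle2\rangle\cdots\langle m\rangle,
\]
padded to length $n$ with a new symbol. The alphabet has at most
$n^\epsilon$ symbols. An input word holds $\Oh(1)$ symbols, so a step of
the algorithm can be simulated with $\Oh(1)$ \emph{reads} of entries of
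$\Y$.

Suppose that $j$ occurs in $\Y$. Then the copy of $\langle j\rangle$ in
the second part is repeated. By~\eqref{eq:two}, a normal phrase covers $c$
consecutive symbols of it. Its source points to an earlier occurrence of
these symbols. Because of the tags, that occurrence lies in some
$\langle\Y[i]\rangle$ with $\Y[i]=j$.

We attach to the algorithm a monitor with $\Oh(\log n)$ bits of memory.
For $j=1,\dots,m$, it waits until the output covers the copy of
$\langle j\rangle$, computes $i$ as above if possible, and reads $\Y[i]$.
This ends \emph{phase} $j$. If the algorithm halts early, the remaining
phases are empty. The monitor adds at most $m$ reads.

Call $i$ \emph{found} if $\Y[i]$ is read during phase $\Y[i]$. When the
output is correct, there is a found index for each distinct value in $\Y$.
The expected number of found indices is therefore at least
$\frac23(1-1/e)m\ge\frac25m$.

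\paragraph{Windows.}
Let $S\ge n$ be a power of two, $S=\Oh(n\log^{(k)}n)$, such that $S$ bits
describe the state of the algorithm and the monitor. Define
\[
\Delta_0=m,\qquad\Delta_{r+1}=\Delta_r\,2^{-10S/\Delta_r},
\]
and let $\rho$ be the last index with $\Delta_\rho\ge1$. For $r\le\rho$,
divide $[1..m]$ into \emph{$r$-windows} of $\Delta_r$ consecutive values.
The $\Delta_r$ are powers of two, so the windows are nested. We identify a
window with the time span of its phases.

For $r<\rho$, consider the first read of $\Y[i]$, if there is one, during
the $r$-window that contains the value $\Y[i]$. Call $i$ \emph{$r$-late}
if this read falls in the $(r+1)$-window that contains $\Y[i]$, and
\emph{$r$-early} if it comes before that window. A found index is either
$r$-late or $r$-early.

\begin{lemma}\label{lem:late}
For each $r<\rho$, the expected number of $r$-late indices is at most
$m/5$.
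\end{lemma}
\begin{proof}
Fix an $r$-window $I$ and let $A=\{i:\Y[i]\in I\}$, so that
$\mathbb{E}|A|=\Delta_r$. Let $Z$ consist of $A$, the entries of $\Y$
outside $A$, and the infinite sequence of fresh random bits available to
the algorithm from the start of $I$. Given $Z$, the entries of $\Y$ in $A$
are independent and uniform in $I$. Their conditional entropy is thus
$\Delta_r\log_2\Delta_r$.

We encode these entries for a decoder that knows $Z$. Write the $S$-bit
state at the start of $I$. Then write one bit for each $i\in A$, telling
whether $i$ is $r$-late. Next list the entries in the order of their first
reads during $I$, followed by the unread ones in order of index. For a
late entry write its offset in its $(r+1)$-window, using
$\log_2\Delta_{r+1}$ bits. For any other entry write its offset in $I$,
using $\log_2\Delta_r$ bits.

The decoder simulates the phases of $I$. When the simulation first reads
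an entry in $A$, the decoder takes the next offset from the code. If the
entry is late, its $(r+1)$-window is the one containing the current phase.
So all entries are recovered. Given $Z$ the code is prefix-free, and its
expected length is at least the entropy. If $\mu$ is the expected number
of late indices in $A$, then
\[
\Delta_r\log_2\Delta_r
\le S+\Delta_r+\Delta_r\log_2\Delta_r-\mu\cdot10S/\Delta_r .
\]
Since $\Delta_r\le S$, we get $\mu\le\Delta_r/5$. Now sum over the
$m/\Delta_r$ windows.\qed
\end{proof}

For each $r<\rho$, the expected number of $r$-early indices is therefore
at least $m/5$. An $r$-early index $i$ is read inside the $r$-window of
$\Y[i]$ but outside its $(r+1)$-window. These time spans are disjoint for
different $r$. Hence the expected number of reads is at least $\rho m/5$,
and at most $m$ of them are made by the monitor.

It remains to estimate $\rho$. Put $x_r=S/\Delta_r\ge1$. Then
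$x_{r+1}=x_r2^{10x_r}$, so $22x_{r+1}\le2^{22x_r}$. Since
$x_{\rho+1}>S\ge n$, we obtain
\[
\log^{(\rho+1)}n\le22x_0=22S/m=\Oh(\log^{(k)}n).
\]
For $2\le j<\log^*n$ we have
$\log^{(j-1)}n=2^{\log^{(j)}n}\ge1.8\log^{(j)}n$. It follows that
$\rho\ge k-\Oh(1)$, and the expected time is $\Omega(kn)$ once $k$ exceeds
a constant. For smaller $k$ the trivial bound $\Omega(n)$ suffices. It
holds because a correct output determines $\Y$, and so has $\Omega(m)$
words for almost all $\Y$. This proves Theorem~\ref{thm:lower}.

\begin{remark}
The monitor works equally well on an algorithm that outputs the pairs
$(\Y[i],i)$ in sorted order. Hence sorting $n$ read-only integers of
$2\log n$ bits with $\Oh(n)$ bits of working space takes
$\Omega(n\log^*n)$ time. In particular, the additive $n\log^*n$ term in
the sorting tradeoff of Pagh and Pagter~\cite{pp} cannot be removed.
\end{remark}

\section{Future Work}

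For nonconstant $k$, our deterministic time is a factor of $k$ above the
lower bound. The loss occurs only in the splitting step of
Section~\ref{sec:sources}, and it would be interesting to remove it.

The lower bound relies on reporting the sources in order. We do not know
whether the phrase lengths alone can be computed in linear time with
$\Oh(n)$ bits. The lower bound also needs an alphabet of size
$n^{\Omega(1)}$. Theorem~\ref{thm:upper} improves on $\Oh(n\log\sigma)$
bits as soon as $\sigma$ grows like a fixed iterate of the logarithm, but
the optimal space for smaller alphabets, and for binary strings in
particular, remains open. So does the exact tradeoff for $o(n)$ bits of
working space.

\end{document}
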